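\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\dd}{\mathbf d}
\newcommand{\ff}{\mathbf f}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{On Torsion in the Cohomology of Fano Varieties of Linear Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

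\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\mathbb P^n$ be a general complex complete intersection and $F_r(X)$ its Fano variety of $r$-planes. Theorems of Debarre--Manivel and of Diamond identify the cohomology of $F_r(X)$ with that of the Grassmannian in low degrees. We compute it beyond that range. We determine the Hodge numbers of $F_r(X)$ for every $r$, and its integral cohomology groups in all degrees for $r=1$ and $r=2$. The variety of lines never has torsion. For $r\ge2$ torsion does occur: if $X$ is a hypersurface of degree $d\ge3$, then $H^*(F_r(X);\Z)$ has torsion if and only if $\dim F_r(X)\ge2(n+1-2r-\lfloor d/2\rfloor)$. For example, the variety of planes in a general cubic has $2$-torsion exactly when the cubic has dimension at least $7$.
\end{abstract}

\section{Introduction}

Debarre and Manivel \cite[Thm.~3.4]{DM} proved a Lefschetz theorem for the Fano variety $F_r(X)$ of $r$-planes in a general complete intersection $X\subset\mathbb P^n$. It says that the rational cohomology of $F_r(X)$ agrees with that of the Grassmannian below the degree $\delta_-=\min(\dim F_r(X),\dim X-2r)$. Answering a question of Benoist and Voisin, Diamond \cite{Dia} recently established the same statement over $\Z$, and for arbitrary $X$.

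These theorems stop before degree $n$, whereas $\dim F_r(X)$ grows like $(r+1)n$. Complete descriptions of the cohomology have been obtained for special multidegrees. For lines on cubics, Galkin and Shinder \cite{GS} found the Hodge structure, and Shinder \cite{Shi} observed that there is no torsion. For intersections of two quadrics, Chen, Vilonen and Xue \cite{CVX1,CVX2} computed the complex cohomology for every $r$, Belmans et al.\ \cite{Bel} found the Hodge structure, and Ji and Suzuki \cite{JS} showed that the variety of lines has no torsion. For more general multidegrees, the cylinder map relating $F_1(X)$ to the middle cohomology of $X$ has been studied by Shimada \cite{Shim} and Voisin \cite[Thm.~1.13]{Voi}, among others.

In this work we treat all multidegrees. We find the Hodge numbers of every $F_r(X)$ and the integral cohomology groups of every $F_1(X)$ and $F_2(X)$. The known results might suggest that these groups are always torsion-free. This turns out to be true for lines and false for planes. For a hypersurface of degree $d$, any $r\ge2$ and all large $n$, there is $p$-torsion for every prime $p<d$. To our knowledge, torsion in these varieties has not been observed before.

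The torsion has a simple source. Let $X$ be a cubic of large dimension. We show that the class of the lines through a point of $X$ is twice an integral class $\gamma$ on $F_1(X)$. Apply the correspondence which sends a line to the planes containing it. The class $2\gamma$ goes to zero, because a plane through the point contains a whole pencil of lines through it. The image of $\gamma$ is therefore killed by $2$. The main work lies in showing that such classes are nonzero and in finding all of them.

Our starting point is Diamond's adaptation of a method of Tu \cite{Tu} and Sommese \cite{Som}. It replaces the complement of $F_r(X)$ by a space of symmetric tensors, which is stratified by rank. Diamond uses the dimensions of the strata to obtain a vanishing theorem. We compute the contribution of each stratum instead, and find that it is induced from the Fano variety of $j$-planes for some $j\le r$. The passage to tensors is a counterpart of the Fourier transform used in \cite{CVX1}. The decomposition theorem used there is unavailable over $\Z$, and we work with a sequence of Mayer--Vietoris arguments in its place.

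\paragraph{Our results.}
We work over $\mathbb C$. Let $V$ have dimension $n+1$, and let $X\subset\mathbb P^n$ be defined by $\ff\in\Sym^\dd V^*=\bigoplus_{i=1}^s\Sym^{d_i}V^*$. We assume that all $d_i\ge2$ and that $\dd\ne(2)$. (Linear equations only lower $n$, and the Fano varieties of a smooth quadric have well-known cell decompositions.) Put $G_j=G(j+1,n+1)$ and $F_j=F_j(X)$, and set
\[
m=n-s,\qquad \sigma=\sum_i(d_i-1),\qquad
\binom{\dd+j}{j}=\sum_i\binom{d_i+j}{j},\qquad
\delta_j=(j+1)(n-j)-\binom{\dd+j}{j}.
\]
Fix $r\ge1$ with $\delta:=\delta_r\ge0$, and define
\[
t_j=\delta_j-2(j+1)(r-j)\qquad(0\le j\le r).
\]
Thus $t_r=\delta$ and $\delta_-=\min(t_0,\delta)$.

In the four theorems below, $\ff$ is general. Then $F_r$ is smooth of dimension $\delta$ \cite[Thm.~2.1]{DM}. The Fano schemes with this property form a smooth projective family over a connected base, so the conclusions about cohomology groups and Hodge numbers hold for all of them.

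For a prime $p$, put $\nu_p=\lceil\sigma/2\rceil$ if $p$ is a proper divisor of some $d_i$, and $\nu_p=\sum_i\lfloor(d_i-1)/p\rfloor$ otherwise. Note that $\nu_p>0$ exactly when $p<\max d_i$. For such $p$, put
\[
\theta_p=2(m+2-2r-\nu_p).
\]

\begin{theorem}\label{criterion}
Suppose that $r\ge2$ and $\max d_i\ge3$, and let $\theta$ be the least of the $\theta_p$. Then $H^*(F_r;\Z)$ is torsion-free if and only if $\delta<\theta$. If $p<\max d_i$ and $\theta_p\le\delta$, then $p$-torsion occurs, and $\theta_p$ is the lowest degree in which it does. For a hypersurface of degree $d$, we have $\theta=2(n+1-2r-\lfloor d/2\rfloor)$.
\end{theorem}

\begin{theorem}\label{lines}
Let $r=1$. Then $H^*(F_1;\Z)$ is torsion-free. For $i<\delta$, the group $H^i(F_1;\Z)$ has a basis of Schubert classes and cylinder classes, and
\[
H^i(F_1;\Q)\cong\Q(-\tfrac i2)^{\oplus(\lfloor i/4\rfloor+1)}\ \oplus\ H^m_{\mathrm{prim}}(X;\Q)(\tfrac{m-i}2).
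\]
The first summand is present only when $i$ is even, and the second only when $i\ge m-2$ and $i\equiv m\pmod 2$.
\end{theorem}

To describe the torsion for $r\ge2$, we introduce the polynomial
\[
\varepsilon(x,y)=\prod_{i=1}^s\ \prod_{a=1}^{d_i-1}\bigl(ax+(d_i-a)y\bigr),
\]
of degree $\sigma$. Consider the group $(\Q/\Z)[x,y]/(x^{m+1})\otimes\ext^{r-1}\Z[z]$, graded by total degree in $x,y,z$. Write its elements as $\zeta=\sum_\beta\zeta_\beta(x,y)\otimes\beta$, where $\beta$ runs over the basis $z^{a_1}\wedge\dots\wedge z^{a_{r-1}}$. Let $T=\bigoplus_kT_k$ be the graded subgroup defined by three conditions:
\begin{enumerate}
\item[(a)] every monomial in every $\zeta_\beta$ has degree greater than $m-\sigma/2$;
\item[(b)] $\varepsilon\,\zeta_\beta=0$ for every $\beta$;
\item[(c)] $\zeta$ is killed by the map $x^ay^b\otimes\beta\mapsto x^a\otimes(z^b\wedge\beta)$.
\end{enumerate}
When $r=2$, condition (c) says that the polynomial $\zeta(x,y,z)$ is symmetric in $y$ and $z$.

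\begin{theorem}\label{formula}
Let $r\ge2$ and $i\le\min(t_2,\delta)$. Then $\Tors H^i(F_r;\Z)$ is zero for odd $i$, and is isomorphic to $T_{(i+r(r+1))/2}$ for even $i$.
\end{theorem}

Poincar\'e duality gives $\Tors H^i(F_r;\Z)\cong\Tors H^{2\delta+1-i}(F_r;\Z)$. For $r=2$ we have $t_2=\delta$, so the theorem gives the torsion of the variety of planes in every degree. For $r\ge3$ it gives the torsion in a range of degrees only; see Remark \ref{open}.

It remains to give the ranks. Let $\mathcal H_j=\sum(-1)^{a+b}h^{a,b}(F_j)u^a\bar u^b\in\Z[u,\bar u]$, and let $\mathcal H_{-1}=1$. Put $\LL=u\bar u$, and write $\binom ab_\LL$ for the Gaussian binomial coefficient.

\begin{theorem}\label{hodge}
For every $r$, the polynomial
\[
\sum_{j=-1}^r(-1)^{r-j}\,\LL^{j(j+1)/2}\binom{n-j}{r-j}_{\!\LL}\mathcal H_j
\]
has no terms of total degree less than $\delta+r(r+1)$.
\end{theorem}

This expresses each $h^{a,b}(F_r)$ with $a+b<\delta$ in terms of the Hodge numbers of $F_0=X,\dots,F_{r-1}$. Duality gives those with $a+b>\delta$. The middle ones then follow from the numbers $\chi(F_r,\Omega^a)$, which Riemann--Roch computes on the Grassmannian.

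\section{Tu's Approach, One Stratum at a Time}

In this section $\ff$ is arbitrary, and homology has integer coefficients.

Let $S$ be the tautological subbundle on $G_r$, and let $E_r$ be the total space of $\Sym^\dd S$. Its points are the pairs $(\Lambda,\varphi)$ with $\varphi\in\Sym^\dd\Lambda$. The projection $h:E_r\to\Sym^\dd V$ is proper. By \cite[Lem.~3.1]{Dia}, each $\varphi\in\Sym^\dd V$ has a subspace $M(\varphi)\subset V$ such that $\varphi\in\Sym^\dd W$ if and only if $M(\varphi)\subset W$. We regard $\ff$ as a linear form on $\Sym^\dd V$, and for $-1\le j\le r$ we put
\[
Y_j=\{\varphi:\ \ff(\varphi)=1,\ \dim M(\varphi)\le j+1\},\qquad Z_{r,j}=h^{-1}(Y_j)\subset E_r.
\]
The set $Y_{-1}$ is empty. For $j\ge0$, the set $Y_j$ is the image of $Z_{j,j}$ under a proper map. It is therefore a closed subset of $\Sym^\dd V$, of dimension at most $\dim G_j+\binom{\dd+j}j-1$.

\begin{definition}
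Put $c_j=2\dim G_j+j(j+1)$, and define graded groups $B_{r,j}$ and $P_j$ by
\[
B^w_{r,j}=H_{c_r-w}(E_r,Z_{r,j}),\qquad P_j^w=H_{c_j-w}(Z_{j,j},Z_{j,j-1}).
\]
We also put $\mu_j=\delta_j+j(j+1)=(j+1)n-\binom{\dd+j}j$.
\end{definition}

The projection $Z_{r,r}\to G_r$ is a bundle of affine spaces over $G_r-F_r$. Poincar\'e--Lefschetz duality on $G_r$ thus gives
\[
B^w_{r,-1}=H^{w-r(r+1)}(G_r),\qquad B^w_{r,r}=H^{w-r(r+1)}(F_r).
\]
The inclusions $Z_{r,j-1}\subset Z_{r,j}$ factor the restriction map as
\[
B_{r,-1}\to B_{r,0}\to\dots\to B_{r,r}.
\]

We will use the following form of excision. Let $g:A\to A_0$ be a proper surjective morphism which is bijective over the complement of a closed algebraic subset $A_0'$. Then
\begin{equation}\label{excision}
H_*(A,g^{-1}A_0')\cong H_*(A_0,A_0').
\end{equation}
Indeed, $g$ is a closed map, so it induces a homeomorphism $A/g^{-1}A_0'\to A_0/A_0'$, and both pairs can be triangulated.

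\begin{lemma}\label{artin}
The group $P_j^w$ is zero for $w\le\mu_j$ and is torsion-free for $w=\mu_j+1$.
\end{lemma}

\begin{proof}
If $\varphi\in Y_j-Y_{j-1}$, its only preimage in $Z_{j,j}$ is $(M(\varphi),\varphi)$. Hence $P_j^w=H_{c_j-w}(Y_j,Y_{j-1})$ by \eqref{excision}. The variety $Y_j$ is affine, of dimension at most $c_j-\mu_j-1$. A constructible sheaf on an affine variety has no cohomology above the dimension \cite[Thm.~3.1.13]{Laz}. Applying this to the extension by zero of a constant sheaf on $Y_j-Y_{j-1}$, we see that the pair $(Y_j,Y_{j-1})$ has no cohomology in degrees $\ge c_j-\mu_j$, with coefficients in any prime field. The universal coefficient theorem gives both assertions.
\end{proof}

We next relate different values of $r$, using the standard description of Schubert classes as exterior products. Let $U$ be the free abelian group on $v_0,\dots,v_n$, where $v_a$ has degree $2a$, and let $U^{(k)}$ be the span of $v_0,\dots,v_{n-k}$. For a bundle $\mathcal S$ of rank $k$ whose dual has Chern roots $x_1,\dots,x_k$, put
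\[
(v_{a_1}\wedge\dots\wedge v_{a_k})(\mathcal S)=\det(x_i^{a_l})\Big/\prod_{i<l}(x_i-x_l).
\]
This identifies $B_{r,-1}$ with $\ext^{r+1}U$ as a graded group. The lowest degree of $\ext^kU$ is $k(k-1)$. On a Grassmann bundle of subbundles $L\subset\mathcal S$, the push-forward formula of \cite{JLP} reads
\begin{equation}\label{push}
\pi_*\bigl(\beta(L)\cdot\beta'(\mathcal S/L)\bigr)=(\beta\wedge\beta')(\mathcal S).
\end{equation}

For $0\le j\le r$, let $\widetilde E$ be the space of triples $(L,\varphi,\Lambda)$ with $(L,\varphi)\in E_j$ and $L\subset\Lambda\in G_r$. It has projections $\pr_1:\widetilde E\to E_j$ and $\pr_2:\widetilde E\to E_r$. The first is a Grassmann bundle with fiber $G(r-j,n-j)$. For a graded group $N$, write
\[
\Ind_j^rN=N\otimes\ext^{r-j}U^{(j+1)}.
\]
Let $\pr_1^!$ denote the transfer in homology. By the Leray--Hirsch theorem, for every algebraic pair $(A,A')$ in $E_j$, the map $\alpha\otimes\beta\mapsto\beta(\Lambda/L)\cap\pr_1^!\alpha$ is an isomorphism
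\begin{equation}\label{LH}
\Ind_j^rH_*(A,A')\cong H_*(\pr_1^{-1}A,\pr_1^{-1}A').
\end{equation}
It is natural in the pair and compatible with boundary maps.

For $l\le j$, the map $\pr_2$ sends $\pr_1^{-1}Z_{j,l}$ into $Z_{r,l}$. Composing \eqref{LH} with $\pr_{2*}$, we obtain a product
\[
\Ind_j^rB_{j,l}\longrightarrow B_{r,l},\qquad\alpha\otimes\beta\longmapsto\alpha\wedge\beta.
\]
It preserves degrees, because $c_r-c_j=2(r-j)(n-r)+(r-j)(r-j-1)$, and it commutes with the maps that increase $l$. By \eqref{push}, it is the usual exterior product when $l=-1$. Applying \eqref{push} on the space of three-step flags shows that
\[
(\alpha\wedge\beta)\wedge\beta'=\alpha\wedge(\beta\wedge\beta').
\]
For $\alpha\in B_{j,j}$, the image of $\alpha\wedge\beta$ in $H^*(F_r)$ is a \emph{cylinder class}. One obtains it by pulling $\alpha$ back to the space of flags $L\subset\Lambda$ with $\Lambda\in F_r$, multiplying by $\beta(\Lambda/L)$, and pushing forward to $F_r$.

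\begin{proposition}\label{sequences}
For $0\le j\le r$ there are long exact sequences
\begin{gather}
\cdots\to(\Ind_j^rP_j)^w\to B^w_{r,j-1}\to B^w_{r,j}\to(\Ind_j^rP_j)^{w+1}\to\cdots,\label{triple}\\
\cdots\to(\Ind_j^rB_{j,j-1})^w\to B^w_{r,j-1}\oplus(\Ind_j^rB_{j,j})^w\to B^w_{r,j}\to(\Ind_j^rB_{j,j-1})^{w+1}\to\cdots.\label{MV}
\end{gather}
The first map in \eqref{MV} is $\alpha\otimes\beta\mapsto(\alpha\wedge\beta,-\bar\alpha\otimes\beta)$, where $\bar\alpha$ is the image of $\alpha$ in $B_{j,j}$.
\end{proposition}

\begin{proof}
The map $\pr_2:\pr_1^{-1}Z_{j,j}\to Z_{r,j}$ is proper. Its fiber over $(\Lambda,\varphi)$ consists of the $(j+1)$-dimensional spaces $L$ with $M(\varphi)\subset L\subset\Lambda$. So it is surjective, and it is bijective over $Z_{r,j}-Z_{r,j-1}$. The preimage of $Z_{r,j-1}$ is $\pr_1^{-1}Z_{j,j-1}$. By \eqref{excision} and \eqref{LH},
\[
H_{c_r-w}(Z_{r,j},Z_{r,j-1})\cong(\Ind_j^rP_j)^w.
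\]
Thus \eqref{triple} is the sequence of the triple $(E_r,Z_{r,j},Z_{r,j-1})$. The sequence of the triple $(\widetilde E,\pr_1^{-1}Z_{j,j},\pr_1^{-1}Z_{j,j-1})$ maps to it, isomorphically on every third term. The resulting Mayer--Vietoris sequence is \eqref{MV}.
\end{proof}

As in \cite[(2.9)]{DM} and \cite[Prop.~3.9]{Dia}, the numbers $t_j$ form a concave sequence. Indeed, put $t_{-1}=0$. For $0\le j<r$, Pascal's identity gives
\[
t_{j+1}-2t_j+t_{j-1}=2-\sum_i\binom{d_i+j-1}{d_i-2}\le2-\sigma\le0.
\]
Since $t_r=\delta\ge0$, all the $t_j$ are nonnegative. In particular $\delta_j\ge0$ for $j\le r$, and $m\ge2r$.

\begin{corollary}\label{lefschetz}
Let $-1\le l<r$. The map $B_{r,l}^{i+r(r+1)}\to H^i(F_r;\Z)$ is bijective for $i<\min(t_{l+1},\delta)$, and is split injective for $i=\min(t_{l+1},\delta)$.
\end{corollary}

\begin{proof}
We have $\mu_j+(r-j)(r-j-1)=t_j+r(r+1)$. By Lemma \ref{artin}, the group $\Ind_j^rP_j$ vanishes up to this degree and is torsion-free in the next one. By \eqref{triple}, the map $B_{r,j-1}\to B_{r,j}$ is bijective below this degree and split injective in it. Concavity gives $t_j\ge\min(t_{l+1},\delta)$ for $l<j\le r$.
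\end{proof}

The case $l=-1$ recovers Diamond's theorem. We will use the cases $l=0$ and $l=1$.

\section{Main Results}

From now on $\ff$ is general, so that $F_j$ is smooth of dimension $\delta_j$ for $0\le j\le r$. We begin with the Hodge numbers, which need only the sequence \eqref{triple}.

\begin{proof}[Proof of Theorem \ref{hodge}]
Give the homology groups of pairs their mixed Hodge structures \cite{Del}. Twist $B_{r,j}$ by $\Q(-c_r/2)$ and $P_j$ by $\Q(-c_j/2)$, and give $v_a$ type $(a,a)$. The cohomological Leray--Hirsch isomorphism is built from pullback and products with algebraic classes, so \eqref{LH} respects these structures. Hence \eqref{triple} is a sequence of mixed Hodge structures. The groups $B^w_{j,-1}$ and $B^w_{j,j}$ are pure of weight $w$.

We claim that $P_j^{w+1}$ has weights $\ge w$. Suppose that this holds for $P_0,\dots,P_{j-1}$. Applying \eqref{triple} successively to $B_{j,-1}\to\dots\to B_{j,j-1}$ shows that each $B^w_{j,j-1}$ has weights $\ge w$. The exact sequence $B^w_{j,j}\to P_j^{w+1}\to B^{w+1}_{j,j-1}$ then proves the claim for $P_j$. By Lemma \ref{artin}, all the weights of $P_j$ are therefore at least $\mu_j$.

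Let $-\mathcal P_j$ be the sum over $w$ of $(-1)^w$ times the Hodge--Deligne polynomial of $P_j^w$, and let $\mathcal P_{-1}=1$. Taking Euler characteristics in \eqref{triple} gives, for $-1\le l\le r$,
\[
\LL^{l(l+1)/2}\,\mathcal H_l=\sum_{j=-1}^l\LL^{(l-j)(l-j-1)/2}\binom{n-j}{l-j}_{\!\LL}\mathcal P_j.
\]
Substitute this into the polynomial of the theorem. We have $\binom{n-l}{r-l}_\LL\binom{n-j}{l-j}_\LL=\binom{n-j}{r-j}_\LL\binom{r-j}{l-j}_\LL$, and Gauss's identity gives $\sum_k(-1)^k\LL^{k(k-1)/2}\binom ak_\LL=0$ for $a>0$. So the polynomial equals $\mathcal P_r$, which has no terms of degree less than $\mu_r=\delta+r(r+1)$.
\end{proof}

We now compute $B_{r,0}$. Write $H=H^*(X;\Z)=B_{0,0}$, let $x$ be the hyperplane class, and let $D=\prod d_i$. The restriction map $\rho:U\to H$ sends $v_a$ to $x^a$. Write $U=U_-\oplus U_+$, where $U_-$ is spanned by the $v_a$ with $2a\le m$ and $U_+$ by the others. Put $U'_+=U_+\cap U^{(1)}$.

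We recall what the weak Lefschetz theorem and Poincar\'e duality say about $H$. It is torsion-free, and has no odd-degree part outside degree $m$. The map $\rho$ is split injective on $U_-$, and is bijective in degrees less than $m$. For $m<2a\le2m$, the group $H^{2a}$ is generated by $\ell_a=x^a/D$. We fix a graded splitting
\[
H=\rho(U_-)\oplus H_+.
\]
Then $H_+$ lives in degrees $\ge m$ and contains $\rho(U_+)$.

For $c\ge1$, define
\[
\partial_c:U_+\otimes\ext^{c-1}U'_+\longrightarrow\ext^cU_+\oplus\bigl(H_+\otimes\ext^{c-1}U'_+\bigr),\qquad
v\otimes\beta\longmapsto(v\wedge\beta,-\rho(v)\otimes\beta).
\]
Put $N=\coker\partial_2$. This group lives in degrees greater than $2m$, and the product $\wedge$ maps it to $B_{1,0}$.

We will repeatedly use a cancellation rule. Suppose that a map $C\oplus C'\to C_1\oplus C_1'$ has bijective component $C\to C_1$ and zero component $C'\to C_1$. Then it has the same kernel and cokernel as its component $C'\to C_1'$.

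\begin{lemma}\label{first}
The product $\wedge$ induces a map
\[
\ext^{r+1}U_-\ \oplus\ \bigl(H_+\otimes\ext^rU_-\bigr)\ \oplus\ \bigl(N\otimes\ext^{r-1}U_-\bigr)\longrightarrow B_{r,0}.
\]
It is bijective in degrees $w\le3m$ if $r=1$, and in degrees $w\le3m+(r-2)(r-3)$ if $r\ge2$.
\end{lemma}

\begin{proof}
For $j=0$, the first map of \eqref{MV} is
\[
U\otimes\ext^rU^{(1)}\longrightarrow\ext^{r+1}U\oplus\bigl(H\otimes\ext^rU^{(1)}\bigr).
\]
Cancel $U_-\otimes\ext^rU^{(1)}$ against $\rho(U_-)\otimes\ext^rU^{(1)}$. What remains is graded by the number $c$ of factors lying in $U_+$ or $H_+$. The part with $c=0$ is $0\to\ext^{r+1}U_-$. For $1\le c\le r+1$, the corresponding part is $\partial_c$ tensored with $\ext^{r+1-c}U_-$.

The map $\partial_1$ is injective, with cokernel $H_+$. The kernel of $\partial_2$ lies in the span of the $v_a\otimes v_b$ with $a>m$ and $2b>m$, so $\partial_2$ is injective in degrees $\le3m+2$. For $c\ge3$, both source and target live in degrees at least
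\[
cm+(c-1)+(r+1-c)(r-c).
\]
Since $m\ge2r$, this increases with $c$, so it is at least $3m+2+(r-2)(r-3)$.

For $w$ in the stated range, the first map of \eqref{MV} is therefore injective in degree $w+1$. Its cokernel in degree $w$ is then $B^w_{r,0}$, and comes from the parts with $c\le2$.
\end{proof}

Write $\psi:B_{1,0}\to B_{1,1}$ for the natural map, and put
\[
K=\ext^2U_-\oplus(H_+\otimes U_-).
\]
In degrees $\le3m$ we have $B_{1,0}=K\oplus N$. By Corollary \ref{lefschetz} for lines, $\psi$ is bijective in degrees less than $\mu_1=2m-\sigma$ and split injective in degree $\mu_1$.

\begin{proof}[Proof of Theorem \ref{lines}]
The group $N$ vanishes in degrees $\le\mu_1$. Hence $H^i(F_1;\Z)=K^{i+2}$ for $i<\delta$, and $H^\delta(F_1;\Z)$ is the direct sum of $K^{\delta+2}$ and a free group. Thus there is no torsion in degrees $\le\delta$, and by duality there is none at all. The two summands of $K$ consist of Schubert classes and cylinder classes.

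Over $\Q$ we may take $H_+$ to be the sum of $H^m_{\mathrm{prim}}(X;\Q)$ and $\rho(U_+)$. Since $i+2<2m$, the space $K^{i+2}\otimes\Q$ then has one Schubert class for each pair $a>b\ge0$ with $2a+2b=i+2$. For even $i$ there are $\lfloor i/4\rfloor+1$ such pairs. The rest of the space is $H^m_{\mathrm{prim}}(X;\Q)\otimes v_b$ with $m+2b=i+2$, if such a $b\ge0$ exists.
\end{proof}

Above its middle degree, the cohomology of $F_1$ contains classes which become divisible only after applying $\psi$. The next lemma identifies those we need. We let the monomial $x^ay^b$ stand for $\ell_a\wedge v_b\in B_{1,0}$ when $m<2a\le2m$. The symbol $\K$ denotes either $\Q$ or $\Q/\Z$.

\begin{lemma}\label{pairing}
Let $\xi\in\K[x,y]/(x^{m+1})$ be homogeneous of degree greater than $m-\sigma/2$. Suppose that $2b\le m-2\sigma$ for each of its monomials $x^ay^b$. Then $\psi(\xi)=0$ in $H^*(F_1;\Z)\otimes\K$ if and only if $\varepsilon\xi=0$.
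\end{lemma}

\begin{proof}
The hypotheses give $2a>m$ for each monomial, so $\psi(\xi)$ is defined. Lift the nonzero coefficients of $\xi$ to $\Q$, and write
\[
\xi=\sum e_{ab}x^ay^b,\qquad\varepsilon\xi=\sum e'_{ab}x^ay^b\quad\text{in }\Q[x,y]/(x^{m+1}).
\]
In the second sum, $2b\le m<2a$. Put $\alpha=\psi(\xi)$. We will show that the intersection numbers of $\alpha$ with integral classes form exactly the subgroup of $\Q$ generated by the $e'_{ab}$. As $H^*(F_1;\Z)$ is a unimodular lattice, this proves the lemma for both choices of $\K$.

The class $\alpha$ is the restriction of $D^{-1}\sum e_{ab}\,v_a\wedge v_b$. In terms of the Chern roots $x,y$ of $S^*$, the class of $F_1$ in $G_1$ is
\[
\prod_{i=1}^s\prod_{a=0}^{d_i}\bigl(ax+(d_i-a)y\bigr)=D^2(xy)^s\varepsilon(x,y).
\]
The push-forward of $\alpha$ to $G_1$ is therefore
\[
D\sum e'_{ab}\,v_{a+s}\wedge v_{b+s}.
\]
Because $a>b$ in every term, the Schubert classes here are distinct. By Schubert duality, the intersection number of $\alpha$ with any $v_{a'}\wedge v_{b'}$ is either $0$ or $\pm De'_{ab}$ for some $(a,b)$. For $(a',b')=(m-b,m-a)$ it is $De'_{ab}$.

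Next, let $\eta\in H^{2a'}$, and put $k(\eta)=\int_X\eta\,x^{m-a'}$. We claim that
\begin{equation}\label{projection}
\int_{F_1}\alpha\cdot\psi(\eta\wedge v_{b'})=\frac{k(\eta)}D\int_{F_1}\alpha\cdot(v_{a'}\wedge v_{b'}).
\end{equation}
Let $\Phi\to\mathbb P^n$ be the bundle of pointed lines. The universal line over $F_1$ is cut out in $\Phi|_X$ by a regular section of the kernel of $\Sym^\dd S^*\to\bigoplus\mathcal O(d_i)$, a vector bundle defined on all of $\Phi$. So every class restricted from $\Phi$ to the universal line pushes forward on $X$ to a polynomial in $x$. Since $\eta-D^{-1}k(\eta)x^{a'}$ is orthogonal to all powers of $x$, the projection formula gives \eqref{projection}.

The class $\alpha$ has even degree greater than $\delta_1$. By Theorem \ref{lines}, the integral cohomology in the complementary degree is generated by classes $v_{a'}\wedge v_{b'}$ and $\psi(\eta\wedge v_{b'})$. So all intersection numbers lie in the group generated by the $e'_{ab}$.

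Conversely, fix $(a,b)$. Since $2b\le m$, the class $x^b$ is indivisible in $H$, and there is an $\eta\in H^{2(m-b)}$ with $k(\eta)=1$. By \eqref{projection}, the intersection number of $\alpha$ with $\psi(\eta\wedge v_{m-a})$ is $e'_{ab}$.
\end{proof}

We turn to $B_{r,1}$, and assume for the rest of the proofs that $r\ge2$. Put
\[
W=t_2+r(r+1)=\mu_2+(r-2)(r-3),\qquad\kappa=\mu_2-\mu_1.
\]
Since $\binom{d+1}2-1\ge2(d-1)$ for $d\ge2$, we have
\begin{equation}\label{kappa}
\kappa=m-\sum_i\left(\binom{d_i+1}2-1\right)\le m-2\sigma.
\end{equation}
Let $K'$ and $J$ be the parts of $K$ and $B_{1,1}$ in degrees $\ge\mu_1$. Define
\[
\Psi=(\omega,-\psi\otimes1):\ K'\otimes\ext^{r-1}U_-\longrightarrow
\Bigl(\ext^{r+1}U_-\oplus\bigl(H_+\otimes\ext^rU_-\bigr)\Bigr)\oplus\bigl(J\otimes\ext^{r-1}U_-\bigr),
\]
where $\omega\bigl((\eta\wedge v_b)\otimes\beta\bigr)=\eta\wedge(v_b\wedge\beta)$. The source and target are free; for $J$ this is Theorem \ref{lines}.

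\begin{lemma}\label{second}
For $w\le W$ there is an exact sequence $0\to\coker\Psi^w\to B^w_{r,1}\to\ker\Psi^{w+1}\to0$.
\end{lemma}

\begin{proof}
Consider the first map of \eqref{MV} for $j=1$, namely
\[
\Ind_1^rB_{1,0}\longrightarrow B_{r,0}\oplus\Ind_1^rB_{1,1},
\]
in degrees at most $W+1$. By \eqref{kappa} we have $\mu_2\le3m-3\sigma$. So Lemma \ref{first} describes $B_{r,0}$ in these degrees, and also the part of $B_{1,0}$ that contributes to them.

The map $\psi$ is bijective below degree $\mu_1$. We may therefore cancel the terms of the two induced groups whose first factor has degree less than $\mu_1$. In a remaining term $\alpha\otimes\beta$, the monomial $\beta$ has degree at most $\kappa+1+(r-2)(r-3)$. Any $r-2$ of its factors have total degree at least $(r-2)(r-3)$. Hence every factor has degree at most $\kappa+1\le m$, and $\beta\in\ext^{r-1}U_-$.

The source is now $(K'\oplus N)\otimes\ext^{r-1}U_-$. By associativity, $N\otimes\ext^{r-1}U_-$ maps bijectively to the last summand in Lemma \ref{first}, and $K'\otimes\ext^{r-1}U_-$ maps to the other two by $\omega$. Cancelling once more leaves $\Psi$.
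\end{proof}

\begin{proposition}\label{kernel}
Let $w\le W$. Then $\Psi^w$ is injective. The kernel of $\Psi^w\otimes\Q/\Z$ is zero for odd $w$ and is isomorphic to $T_{w/2}$ for even $w$.
\end{proposition}

\begin{proof}
The source of $\Psi^w$ has a basis of elements $(\eta\wedge v_b)\otimes\beta$. Here $\beta$ is a monomial, and $\eta$ is either some $v_a$ with $a>b$ or a member of a fixed homogeneous basis of $H_+$. The count in the preceding proof, now with $w\le W$, shows that every factor of $\beta$ has degree at most $\kappa$.

The map $\omega$ sends each basis element to zero or to a basis element, up to sign. Suppose that $2b>\kappa$. Then the image is nonzero, and $\eta$ and $v_b$ are its only factors of degree greater than $\kappa$. So no other basis element has the same image up to sign. It follows that an element $\zeta$ of $\ker(\omega\otimes\K)$ involves only terms with $2b\le\kappa$. For such terms, \eqref{kappa} gives
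\[
\deg\eta\ge\mu_1-\kappa\ge m+\sigma>m.
\]
We may thus take $\eta=\ell_a$ for some $a$. In particular $\zeta=0$ if $w$ is odd.

Writing $z^c$ for a factor $v_c$ of $\beta$, we have $\zeta=\sum\zeta_\beta(x,y)\otimes\beta$. Each $\zeta_\beta$ is homogeneous of degree at least $m-\sigma/2$, and the equation $\omega(\zeta)=0$ is condition (c).

The other component of $\Psi(\zeta)$ vanishes if and only if $\psi(\zeta_\beta)=0$ for all $\beta$. If $\zeta_\beta$ has degree exactly $m-\sigma/2$, it lies in $B_{1,0}^{\mu_1}\otimes\K$, where $\psi$ is split injective. It must then be zero, which is condition (a). If $\zeta_\beta$ has greater degree, Lemma \ref{pairing} applies by \eqref{kappa}, and gives condition (b).

Conversely, let $\zeta$ be a formal expression of degree $w/2$ which satisfies (a)--(c). By (a) and the bound on $w$, each factor $z^c$ of a monomial $\beta$ occurring in $\zeta$ has $2c\le\kappa$. By (c) and the argument above, each monomial $x^ay^b$ has $2b\le\kappa$, and hence $2a>m$. So $\zeta$ belongs to the source of $\Psi^w\otimes\K$, and it lies in the kernel by (c), (b) and Lemma \ref{pairing}.

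This proves the assertion for $\K=\Q/\Z$. For $\K=\Q$, condition (b) forces $\zeta=0$: look at the lowest power of $x$ in $\zeta_\beta$, and use $\varepsilon(0,y)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Put $w=i+r(r+1)$, so that $w\le W$. Corollary \ref{lefschetz} with $l=1$ gives $\Tors H^i(F_r;\Z)=\Tors B^w_{r,1}$. Since $\ker\Psi^{w+1}$ is free, Lemma \ref{second} identifies this group with $\Tors\coker\Psi^w$. For an injective map of finitely generated free groups, the torsion of the cokernel is the kernel with $\Q/\Z$ coefficients. Proposition \ref{kernel} computes that kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We first find the elements of $T$ killed by a prime $p$. Their coefficients lie in $\frac1p\Z/\Z$, so only $\varepsilon$ modulo $p$ matters.

If $p$ is a proper divisor of some $d_i$, then a factor of $\varepsilon$ vanishes modulo $p$. Condition (b) is then automatic, and (a) says that all monomials of $\zeta_\beta$ have degree at least $m+1-\nu_p$.

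Otherwise no factor vanishes, and $\varepsilon\equiv x^{\nu_p}g\pmod p$ with $g(0,y)\not\equiv0$. Condition (b) then says that $x^{m+1-\nu_p}$ divides each $\zeta_\beta$. This implies (a), since $\nu_p\le\sigma/2$.

Thus $T$ has no $p$-torsion when $\nu_p=0$. When $\nu_p>0$, the lowest degree containing $p$-torsion is that of the element
\[
\tfrac1p\,x^{m+1-\nu_p}\otimes(1\wedge z\wedge\dots\wedge z^{r-2})\in T.
\]
It corresponds to the cohomological degree $2(m+1-\nu_p)+(r-1)(r-2)-r(r+1)=\theta_p$.

To apply Theorem \ref{formula}, we check that
\begin{equation}\label{range}
\min(\delta,\theta_p)\le t_2.
\end{equation}
This is clear for $r=2$. Let $r\ge3$, and put $\tau=2(m+1-2r)$, so that $\theta_p\le\tau$. Direct calculation gives
\[
(t_3-t_2)-(t_2-\tau)=2-\sum_i\left(\binom{d_i+2}3-\binom{d_i+2}2+2\right).
\]
The $i$th summand is $0$ if $d_i=2$ and is at least $2$ if $d_i\ge3$. Hence $t_3-t_2\le t_2-\tau$. If $t_2<\tau$, it follows that $t_3<t_2$, and concavity gives $\delta<t_2$. This proves \eqref{range}.

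If $\theta_p\le\delta$, then \eqref{range} places $\theta_p$ in the range of Theorem \ref{formula}. So $\theta_p$ is the lowest degree with $p$-torsion. If $\delta<\theta$, then \eqref{range} gives $\delta\le t_2$, and there is no torsion in degrees $\le\delta$. By duality there is none at all.

Finally, for a hypersurface of degree $d\ge3$ we have $\nu_p\le\lceil(d-1)/2\rceil=\lfloor d/2\rfloor$, with equality for $p=2$.
\end{proof}

\begin{example}[Planes in a cubic]
Let $\dd=(3)$ and $r=2$, so that $\delta=3n-16$ and $\varepsilon=(x+2y)(2x+y)$. The group $T$ is a $2$-group. Multiplication by $2x+y$ is injective on $(\Q/\Z)[x,y,z]/(x^{m+1})$, so (b) says that $(x+2y)\zeta=0$. By (c), also $(x+2z)\zeta=0$. Subtracting gives $2(y-z)\zeta=0$, whence $2\zeta=0$ and $x\zeta=0$. Thus $T$ consists of the elements $\frac12x^mg(y,z)$, with $g$ a symmetric polynomial modulo $2$. We obtain
\[
\Tors H^{2(n-4+a)}(F_2;\Z)\cong(\Z/2)^{\lfloor a/2\rfloor+1}\qquad\text{for }a\ge0,\quad2(n-4+a)\le3n-16.
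\]
These groups and their duals make up all the torsion. For the cubic sevenfold, $F_2$ has dimension $8$, and its torsion is one copy of $\Z/2$ in each of $H^8$ and $H^9$. For the cubic eightfold, $F_2$ has dimension $11$ and trivial canonical bundle, and its torsion is one copy of $\Z/2$ in each of $H^{10}$ and $H^{13}$. For larger cubics, $F_2$ is a Fano manifold with torsion.
\end{example}

\begin{example}[$r$-planes in a cubic]
Let $\dd=(3)$, $r\ge2$ and $\delta\ge\theta=2(n-2r)$. In the lowest degree of $T$, conditions (a) and (c) leave only the elements
\[
\sum_{b=0}^{r-2}e_b\,x^{m-b}y^b\otimes(1\wedge z\wedge\dots\wedge z^{r-2}).
\]
Condition (b) says that $e_{b+1}=-2e_b$ for $0\le b\le r-2$, where $e_{r-1}=0$. The first torsion group is therefore
\[
\Tors H^{2(n-2r)}(F_r;\Z)\cong\Z/2^{r-1}.
\]
\end{example}

\begin{remark}
We can now justify the description of the torsion given in the introduction. The lines through a general point of $X$ have class $\psi(\ell_m\wedge v_0)$. Put $D'=\prod(d_i-1)!$. Then $\varepsilon x^m=D'x^my^\sigma$ modulo $x^{m+1}$. If $m\ge2\sigma$, Lemma \ref{pairing} shows that this class equals $D'\gamma$ for an integral class $\gamma$. Its cylinder class on $F_2$ is $\ell_m\wedge v_0\wedge v_0=0$. If also $2(m-3)\le\dim F_2$, the cylinder class $\gamma\wedge v_0\in H^{2(m-3)}(F_2;\Z)$ corresponds, up to sign, to $x^m/D'\in T$. It therefore has order exactly $D'$.
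\end{remark}

\begin{remark}
Diamond \cite[Rem.~3.11]{Dia} asks for a geometric meaning of the numbers $F(k)$ which appear both in his proof and in that of Debarre and Manivel. In our notation, $F(k)=t_{r-k}+1$. By \eqref{triple} and Lemma \ref{artin}, $t_j$ is the first degree in which the $j$-planes of $X$ can affect the cohomology of $F_r$. It is also the degree to which the cylinder map $\alpha\mapsto\alpha\wedge v_0\wedge\dots\wedge v_{r-j-1}$ carries the middle cohomology of $F_j$.
\end{remark}

\begin{remark}\label{open}
For $r\ge3$, we have not determined the torsion in the degrees $t_2<i\le\delta$ or their duals. In the range of Theorem \ref{formula}, only primes $p<\max d_i$ occur. We do not know whether larger primes occur outside it. In particular, for intersections of quadrics our results give torsion-freeness when $r\le2$, and do not settle the question for all $r\ge3$.
\end{remark}

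\end{document}
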